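\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{On the arithmetic nature \\ of the entropy of lattice equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The algebraic entropy of a multilinear lattice equation has been
conjectured to be the logarithm of an algebraic integer. We disprove
this with the equation $u_2u_{12}(1+u)=(1+u_1)(1+u_2)$. We also give a
scalar equation on the square lattice, with a birational evolution, whose
entropy is the logarithm of a transcendental number. Both results follow
from a complete factorisation of the iterates, valid for a class of
equations whose singularities need not be confined.
\end{abstract}

\section{Introduction}

The algebraic entropy of a rational evolution is the exponential rate of
growth of the degrees of its iterates. Bellon and Viallet~\cite{BV}
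conjectured that for birational maps it is the logarithm of an algebraic
integer. Following~\cite{TGR}, Viallet~\cite{V06} defined the entropy of
multilinear lattice equations and extended the conjecture to them.

A mechanism in favour of the conjecture was put forward in~\cite{V15}. On
a range of examples, including the lattice equation $Q_V$, the iterates
split into blocks created by the singularities. When the arrangement of
the blocks stabilises, the degrees obey a finite linear recurrence, and
their growth rate is an algebraic integer.

For maps the question is now settled. The conjecture holds in dimension
two~\cite{DF}. In dimension three the degrees need not obey a linear
recurrence~\cite{HP}. Bell, Diller and Jonsson~\cite{BDJ} found a
non-invertible map of the plane with a transcendental growth rate, and
with Krieger~\cite{BDJK} they obtained birational examples in every
dimension $\geq3$.

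These results do not decide the case of a scalar equation on the square
lattice. Such an equation is of second order in time, like a map of the
plane, and if it is multilinear it has only sixteen coefficients.
Multilinear equations have been explored extensively, see for
example~\cite{V06,HV,RT}. Mase~\cite{Ma} has given a rigorous lattice
version of Halburd's method~\cite{Ha} of deducing degrees from
singularity patterns. Unusual degree sequences are known for other shapes
of the initial boundary~\cite{HMW}. For the regular staircases on which
the entropy is defined, the conjecture has to our knowledge remained
open.

\bigskip
Write $u=u_{n,m}$, $u_1=u_{n+1,m}$, $u_2=u_{n,m+1}$,
$u_{12}=u_{n+1,m+1}$, and consider the north-east evolution from a
diagonal staircase. We prove three results.
\begin{itemize}
\item For equations $u_{12}=f(u)g(u_1)h(u_2)$ satisfying a sign
condition, we factorise every iterate into irreducible blocks and obtain
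the exact generating function of the degrees (Theorem~\ref{general}).

\item The autonomous multilinear equation
\begin{equation}\label{A}
u_2\,u_{12}\,(1+u)=(1+u_1)(1+u_2)
\end{equation}
has entropy $\log\lambda$, where $\lambda\simeq2.312$ has minimal
polynomial
\[
2x^6-5x^5-x^4+3x^3+2x^2+2x+1 .
\]
This is not an algebraic integer, so the conjecture of~\cite{V06} is
false in its original setting (Theorem~\ref{thmA}).

\item The equation
\begin{equation}\label{B}
u_{12}=\frac{u+2}{u+3}\cdot\frac{u_2\,(1+u_1)^2}{u_1\,(1+u_2)^2},
\end{equation}
whose diagonal evolution is birational, has entropy $\log\mu$ with $\mu$
transcendental (Theorem~\ref{thmB}).
\end{itemize}

Several ingredients come from earlier work. The description by blocks is
that of~\cite{V15}, and their irreducibility is akin to the coprimeness
property of~\cite{KMMT}. Counting poles pattern by pattern is the method
of~\cite{Ha,Ma}. Passing from a subtraction-free equation to a piecewise
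linear one is ultradiscretisation~\cite{TTMS}, and cellular automata have
been seen to govern the singularities of integrable
lattices~\cite{WGRT}. The idea of expressing the growth rate as a root of
a power series and then applying a transcendence theorem is that
of~\cite{BDJ}. What is new is the equations themselves and their
patterns, which can be solved exactly and have irrational generating
functions.

Section~\ref{blocks} establishes the factorisation.
Section~\ref{models} treats the two models. We end with some open
questions.

\section{Where the factors come from}\label{blocks}

A site is a point $p=(n,m)$ of $\mathbb Z^2$, and its height is
$|p|=n+m$. Put $e_1=(1,0)$, $e_2=(0,1)$ and $e=(1,1)$. Sites are ordered
componentwise. We consider equations
\begin{equation}\label{eq}
u_p=f(u_{p-e})\;g(u_{p-e_2})\;h(u_{p-e_1}),
\end{equation}
where $f,g,h$ are rational functions of one variable. Let $S$ be the set
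of their zeros and poles other than $0$ and $\infty$. We assume:
\begin{itemize}
\item[(H1)] each of $f,g,h$ has the form
$\gamma\,x^j\prod_i(x+s_i)^{l_i}$, with $\gamma>0$, $s_i>0$ and
$j,l_i\in\mathbb Z$, so that $S$ consists of negative numbers;
\item[(H2)] $f$ is a M\"obius transformation, and $f(\sigma)\in[0,\infty]$
for every $\sigma\in S$.
\end{itemize}

The values on the sites of height $-1$ and $0$ are independent variables,
each on a projective line with homogeneous coordinates $[X_q,Y_q]$. Every
later value is a quotient $u_p=X_p/Y_p$ of coprime polynomials of the
same multidegree in these coordinates. Their total degree depends only on
$k=|p|$. We call it $d_k$, and set
\[
\Delta(t)=\sum_{k\geq0}d_k\,t^k,\qquad
\epsilon=\lim_{k\to\infty}\frac1k\log d_k .
\]

\noindent Remark 1: This is the projectivisation of~\cite{V15}. The
definition in~\cite{V06} uses the degree $\delta_k$ of $u_p$ on a generic
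line of initial data, which is its ordinary total degree. Since $d_k$ is
the sum of the degrees of $u_p$ in $2k+1$ separate variables, we have
$\delta_k\leq d_k\leq(2k+1)\delta_k$. The two definitions give the same
entropy $\epsilon$.

\medskip
We measure singularities by pole orders, counting a zero negatively. For
a rational function $r$, let $\nu_\sigma(r)$ be its pole order at
$\sigma$. With $w_\pm=\max(\pm w,0)$, put
\[
\hat r(w)=\nu_\infty(r)\,w_++\nu_0(r)\,w_- .
\]
For $\sigma\in S\cup[0,\infty]$ we define the \emph{pattern}
$W^\sigma:\mathbb Z^2\to\mathbb Z$ as follows. It vanishes outside the
quadrant $p\geq0$. Its value at the origin is $1$ if $\sigma=\infty$,
$-1$ if $\sigma=0$, and $0$ otherwise. At the other sites of the
quadrant,
\begin{equation}\label{trop}
W^\sigma(p)=\hat f\big(W^\sigma(p-e)\big)+\hat g\big(W^\sigma(p-e_2)\big)
+\hat h\big(W^\sigma(p-e_1)\big),
\end{equation}
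where a term $\hat r(W^\sigma(0,0))$ is to be read as $\nu_\sigma(r)$.
For $0<\sigma<\infty$ the pattern is identically zero.

\begin{lemma}\label{local}
Let $\sigma\in S\cup[0,\infty]$. Take $u_{0,0}$, $u_{n,-1}$ and
$u_{-1,m}$ $(n,m\geq0)$ as independent variables, and fill the quadrant
using~\eqref{eq}. Along the hyperplane $u_{0,0}=\sigma$, the function
$u_p$ has pole order $W^\sigma(p)$. For $p\neq(0,0)$, its restriction to
this hyperplane is not a constant belonging to $S$.
\end{lemma}

\begin{proof}
Put $u_{0,0}=\sigma\pm\varepsilon$, or $u_{0,0}=1/\varepsilon$ if
$\sigma=\infty$. The zero and the pole of $f$ are simple. By (H1) and
(H2) we can therefore choose the sign so that the expansion of
$f(u_{0,0})$ in $\varepsilon$ has a positive leading coefficient.

The variables $u_{0,-1}$ and $u_{-1,0}$ are each used only once, in
\[
u_{1,0}=f(u_{0,-1})\,g(u_{1,-1})\,h(u_{0,0}),\qquad
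u_{0,1}=f(u_{-1,0})\,g(u_{0,0})\,h(u_{-1,1}).
\]
As $f$ is M\"obius, we may replace them by $y=\pm f(u_{0,-1})$ and
$y'=\pm f(u_{-1,0})$. We take the signs to be those of the leading
coefficients of $h(u_{0,0})$ and $g(u_{0,0})$ respectively.

Call a Laurent series in $\varepsilon$ \emph{positive} if its leading
coefficient is a quotient of two non-zero polynomials with non-negative
coefficients in $y$, $y'$, $u_{n,-1}$, $u_{-1,m}$ $(n,m\geq1)$. Sums,
products and quotients of positive series are positive, and leading terms
never cancel in a sum. By (H1), if $v$ is positive with pole order $w$
and $r\in\{f,g,h\}$, then $r(v)$ is positive with pole order $\hat r(w)$.

Our choices of signs make $u_{1,0}$, $u_{0,1}$ and $f(u_{0,0})$ positive.
By induction, every $u_p$ in the quadrant with $p\ne(0,0)$ is positive,
and the pole orders obey~\eqref{trop}. Finally, a positive series cannot
reduce to a negative constant at $\varepsilon=0$.
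\end{proof}

We now show that these patterns account for all the zeros and poles of
the iterates. Put
\[
T_q^\sigma=X_q-\sigma Y_q,\qquad T^\infty_q=Y_q,\qquad
(q^*,\sigma^*)=\begin{cases}(q,\sigma)&\text{if }|q|\geq0,\\
(q+e,f(\sigma))&\text{if }|q|=-1.\end{cases}
\]
Let $D$ be an irreducible hypersurface in the space of initial
conditions. Call a site $p$ \emph{singular} for $D$ if the restriction of
$u_p$ to $D$ is a constant in $S\cup\{0,\infty\}$.

\begin{lemma}\label{global}
Suppose $D$ has singular sites. Let $q$ be one of least height, and let
$\sigma$ be the value of $u_q$ on $D$. Then:
\begin{itemize}
\item[(i)] if $|q|\geq1$, then $\sigma\in S$;
\item[(ii)] $D$ is determined by $(q,\sigma)$, and $T_q^\sigma$ vanishes
on it to order one;
\item[(iii)] for $|p|\geq0$, the pole order of $u_p$ along $D$ is
$W^{\sigma^*}(p-q^*)$;
\item[(iv)] no $u_p$ with $p\neq q$ restricts on $D$ to a constant in $S$.
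\end{itemize}
\end{lemma}

\begin{proof}
If $|q|\geq1$, the three sites used to compute $u_q$ are not singular.
The three factors in~\eqref{eq} are then finite and non-zero at the
generic point of $D$. This gives (i).

A \emph{staircase} is a doubly infinite path with steps $e_1$ and $-e_2$.
The initial sites form one. If a staircase contains $p-e_1$, $p-e$ and
$p-e_2$, the \emph{flip} at $p$ replaces $p-e$ by $p$. The sites of
positive height can be flipped in any order compatible with the ordering
of sites.

By (H2), a flip is a birational change of coordinates, in which $u_p$
replaces $u_{p-e}$. It is an isomorphism wherever $u_{p-e_1}$ and
$u_{p-e_2}$ lie outside $S\cup\{0,\infty\}$. Call the flip
\emph{harmless} if $p-e_1$ and $p-e_2$ are not singular. After a sequence
of harmless flips, $D$ is still an irreducible hypersurface in the new
coordinates, and orders along it are unchanged.

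First flip all sites $p\leq q^*$ of positive height. If $|q|\geq0$, these
flips are harmless by the choice of $q$. If $|q|=-1$, there is only the
flip at $q^*$. It is harmless because $D$ is then the hyperplane
$u_q=\sigma$, on which the other initial values are free. In both cases,
no singular site other than $q$ has left the staircase.

Now $u_{q^*}$ is a coordinate, and it equals $\sigma^*$ on $D$. So $D$ is
the coordinate hyperplane $u_{q^*}=\sigma^*$. The flips we made depend
only on $q$, and (ii) follows. Moreover all other coordinates are
non-constant on $D$, so no site of the staircase other than $q^*$ can be
singular.

Next flip sites $p\not\geq q^*$. Such a flip does not involve $q^*$, so
it is harmless. After it, $D$ is still the hyperplane $u_{q^*}=\sigma^*$,
and therefore $p$ is not singular. By induction, no site
$p\not\geq q^*$ other than $q$ is singular.

Finally let $p\geq q^*$. Flip all remaining sites which are $\leq p$ but
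not $\geq q^*$. The staircase then contains $q^*$ and all the sites
$q^*+(n,-1)$, $q^*+(-1,m)$ needed to compute $u_p$. By (H1) and (H2),
$\sigma^*\in[0,\infty]$ when $|q|=-1$. Lemma~\ref{local} therefore
applies in all cases, and gives (iii) and (iv).
\end{proof}

We call \emph{blocks} the polynomials $T^\sigma_q$ with $\sigma\in S$ and
$|q|\geq-1$, together with $T_q^0$ and $T_q^\infty$ for the initial sites
$q$. The poles and zeros of a pattern are counted by
\[
G_\sigma(t)=\sum_pW^\sigma(p)_+\,t^{|p|},\qquad
Z_\sigma(t)=\sum_pW^\sigma(p)_-\,t^{|p|}.
\]

\begin{theorem}\label{general}
Assume (H1) and (H2). The blocks are irreducible and pairwise coprime.
For $|p|\geq0$, up to a constant factor,
\begin{equation}\label{form}
u_p=\prod_{\rm blocks}\big(T_q^\sigma\big)^{-W^{\sigma^*}(p-q^*)} .
\end{equation}
The degrees satisfy
\begin{equation}\label{renewal}
\boxed{\;\Delta=\Delta\sum_{\sigma\in S}G_\sigma+(1+t)\,(G_0+G_\infty)\;}
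\end{equation}
and the same relation with every $G$ replaced by $Z$.
\end{theorem}

\begin{proof}
The blocks at initial sites are distinct linear forms. Let $|q|\geq1$ and
$\sigma\in S$. Then $T_q^\sigma$ is not constant, because $u_q$ is a
coordinate on some staircase. Let $D$ be a component of its zero set. By
Lemma~\ref{global}(iv), $q$ is the only singular site of least height for
$D$. Hence $D$ determines $(q,\sigma)$, which gives coprimeness. By (ii),
$D$ is the only component and is simple, which gives irreducibility.

A hypersurface along which $u_p$ has a zero or a pole has a singular
site. By (i) it is the zero set of a block, and (iii)
gives~\eqref{form}.

Now take the degree of the denominator in~\eqref{form}. A block with
$\sigma\in S$ and $|q|=j\geq0$ has degree $d_j$, and these blocks give
the first term on the right of~\eqref{renewal}. The blocks $T_q^0$ and
$T_q^\infty$ with $|q|=0$ give $G_0+G_\infty$. When $|q|=-1$, only the
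zero and the pole of $f$ have a non-trivial pattern. These patterns start
at height $1$ and give $t\,(G_0+G_\infty)$. The degree of the numerator
gives the relation for $Z$.
\end{proof}

\noindent Remark 2: In both models we shall find $\Delta=U/(1-V)$, where
$U\neq0$ and $V$ have non-negative coefficients, and $V$ has two
consecutive non-zero ones. Both series will converge beyond a point
$t_0>0$ at which $V(t_0)=1$. Then $t_0$ is a simple zero of $1-V$, and by
the triangle inequality it is the only zero in $|t|\leq t_0$. Hence
$d_k$ is asymptotic to a positive multiple of $t_0^{-k}$, and
$\epsilon=-\log t_0$.

\section{Two models}\label{models}

When computing a pattern $W$ at the site $(n,m)$, we abbreviate
\[
a=W(n-1,m-1),\qquad b=W(n,m-1),\qquad c=W(n-1,m).
\]

\subsection{A multilinear lattice map: ballot numbers}

Equation~\eqref{A} is of degree one in each of the four corner values,
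and can be solved for any of them. It has the form~\eqref{eq} with
\[
f=\frac1{1+x},\qquad g=1+x,\qquad h=\frac{1+x}{x},\qquad S=\{-1\}.
\]
Conditions (H1) and (H2) hold, and rule~\eqref{trop} reads
\begin{equation}\label{ruleA}
W(n,m)=-a_++b_++c_- .
\end{equation}

By Pascal's rule, the pattern $W^\infty$ is given for $m\geq1$ by
\[
W^\infty(2i,m)=\binom mi,\qquad W^\infty(2i+1,m)=-\binom{m-1}i ,
\]
and its row $m=0$ is $1,0,0,\dots$. Apart from its value $-1$ at the
origin, $W^0$ is the translate of $W^\infty$ by $e_1$. Thus
\begin{equation}\label{fixed}
G_\infty=\frac1{1-t-t^3},\qquad G_0=\frac t{1-t-t^3}.
\end{equation}

The remaining pattern $W=W^{\sigma}$, with $\sigma=-1$, starts from
$\nu_{-1}(f)=1$ and $\nu_{-1}(g)=\nu_{-1}(h)=-1$. Its first values are
\[
\begin{array}{c|rrrrrrrrrr}
m=8&0&2&-2&12&-10&28&-18&28&\mathbf{-5}&\mathbf0\\
7&0&2&-2&10&-8&18&-10&10&5&-5\\
6&0&2&-2&8&-6&10&\mathbf{-2}&\mathbf0&5&-5\\
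5&0&2&-2&6&-4&4&2&-2&5&-3\\
4&0&2&-2&4&\mathbf{-1}&\mathbf0&2&-2&3&-1\\
3&0&2&-2&2&1&-1&2&-1&1&0\\
2&0&2&\mathbf{-1}&\mathbf0&1&-1&1&0&0&0\\
1&-1&2&1&-1&1&0&0&0&0&0\\
0&0&-1&1&0&0&0&0&0&0&0\\ \hline
n&0&1&2&3&4&5&6&7&8&9
\end{array}
\]
The poles occupy the odd columns above the diagonal and the even columns
below it. Zeros cancel against poles only where the two regions meet, at
the sites in bold.

Let $N(l,j)$ be the number of walks from $0$ to $j$ with $l$ steps $\pm1$
which never go below $0$. Set $N(l,j)=0$ if $l<0$ or $j<0$. These ballot
numbers satisfy
\begin{equation}\label{ballot}
N(l,j)=N(l-1,j-1)+N(l-1,j+1)\qquad(l\geq1,\ j\geq0),
\end{equation}
and $C_i=N(2i,0)$ are the Catalan numbers.

\medskip
\noindent{\bf Claim}: Column $0$ vanishes except for $W(0,1)=-1$. In
column $1$ we have $W(1,0)=-1$ and $W(1,m)=2$ for $m\geq1$. For $i\geq1$,
\begin{align*}
n=2i:\qquad W(n,m)&=\begin{cases}
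N(m,\,n-m-2)&m\leq n-2,\\
C_{i-1}&m=n-1,\\
-C_{i-1}&m=n,\\
-2N(m-2,\,m-n)&m\geq n+1,\end{cases}\\[1ex]
n=2i+1:\qquad W(n,m)&=\begin{cases}
-N(m-1,\,n-m-2)&m\leq n-2,\\
0&m=n-1,\\
2N(m-1,\,m-n)&m\geq n.\end{cases}
\end{align*}
Positive and negative terms occur together in~\eqref{trop} only at the
sites $(2i,2i)$ and $(2i+1,2i)$. At each of them the amount cancelled is
$C_{i-1}$.

\begin{proof}
Row $0$ and columns $0$ and $1$ follow directly from~\eqref{trop}. Note
that $W(1,m)=2N(m-1,m-1)$ for $m\geq1$, as in the last line of the
formula for odd $n$. For $n\geq2$ and $m\geq1$ we use induction on $n+m$.
The three terms of~\eqref{ruleA} are as follows, with $j=n-m-2$ and
$j'=m-n$.
\[
\begin{array}{ll|ccc}
&&a_+&b_+&c_-\\ \hline
n=2i,&m\leq n-2&0&N(m-1,j+1)&N(m-1,j-1)\\
&m=n-1&0&C_{i-1}&0\\
&m=n&2C_{i-1}&C_{i-1}&0\\
&m\geq n+1&2N(m-2,j')&0&0\\ \hline
n=2i+1,&m\leq n-2&N(m-1,j)&0&0\\
&m=n-1&C_{i-1}&0&C_{i-1}\\
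&m\geq n&0&2N(m-2,j'-1)&2N(m-2,j'+1)
\end{array}
\]
In each line $-a_++b_++c_-$ is the stated value, by~\eqref{ballot} for
the first and last lines. Only the third and sixth lines contain a
cancellation.
\end{proof}

\begin{theorem}\label{thmA}
The degrees of equation~\eqref{A} have the generating function
\begin{equation}\label{gfA}
\boxed{\;\Delta(t)=\frac{2\,(1+t)}{3-3t-2t^2-(1+t)\sqrt{1-4t^4}}\;}
\end{equation}
The entropy is $\log\lambda$, where $\lambda$ is the largest real root of
\[
P(x)=2x^6-5x^5-x^4+3x^3+2x^2+2x+1 .
\]
This polynomial is irreducible over $\mathbb Q$, and $\lambda$ is not an
algebraic integer.
\end{theorem}

\begin{proof}
Put
\[
\Gamma=\sum_{i\geq1}C_{i-1}t^{4i}=\frac{1-\sqrt{1-4t^4}}2,
\qquad\text{so that}\qquad\Gamma(1-\Gamma)=t^4 .
\]
Write $G=G_{-1}$ and $Z=Z_{-1}$. Summed over all sites with weight
$t^{|p|}$, the positive terms of~\eqref{trop} give $tG+tZ+t^2$. The
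negative terms give $t^2G+2t$ in absolute value. In these two expressions
the last summand comes from the origin. By the Claim, the cancellations
give $(1+t)\Gamma$. Therefore
\[
G=tG+tZ+t^2-(1+t)\Gamma,\qquad Z=t^2G+2t-(1+t)\Gamma .
\]
Eliminating $Z$, we get
\[
G=\frac{3t^2-(1+t)^2\,\Gamma}{1-t-t^3},\qquad
1-G=\frac{(1+t)\,H}{1-t-t^3},\qquad H=1-2t-t^2+(1+t)\Gamma .
\]
With~\eqref{renewal} and~\eqref{fixed} this gives $\Delta=(1+t)/H$, which
is~\eqref{gfA}.

The series $G_0$, $G_\infty$ and $G=3t^2+3t^3+\cdots$ converge for
$|t|\leq3/5$. We have $H(0)=1$ and $H(1/2)=(4-3\sqrt3)/8<0$. So
$G(t_0)=1$ for some $t_0\in(0,1/2)$. By Remark~2 the entropy is
$\log\lambda$ with $\lambda=1/t_0$.

At $t=t_0$ we have $\Gamma=(t^2+2t-1)/(1+t)$. The relation
$\Gamma(1-\Gamma)=t^4$ becomes
\[
(t^2+2t-1)(2-t-t^2)=t^4(1+t)^2,
\]
that is
\[
t^6+2t^5+2t^4+3t^3-t^2-5t+2=0 .
\]
The left side is $t^6P(1/t)$. Its derivative is negative on $[0,1/2]$, so
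$t_0$ is its smallest positive root, and $\lambda$ is the largest real
root of $P$.

For $|x|\geq3$ we have
$|P(x)-2x^6|\leq\frac{1402}{729}|x|^6<2|x|^6$. All roots of $P$ thus lie
in $|x|<3$. It follows that any non-constant factor of $P$ in
$\mathbb Z[x]$ has absolute value greater than $1$ at $x=4$. Since
$P(4)=3049$ is prime, $P$ is irreducible. It is primitive with leading
coefficient $2$, so none of its roots is an algebraic integer.
\end{proof}

The expansion of~\eqref{gfA} gives the degrees
\[
1,\ 3,\ 7,\ 17,\ 40,\ 93,\ 216,\ 501,\ 1160,\ \dots
\]
Without cancellations they would be $1,3,7,17,41,\dots$, with growth rate
$1+\sqrt2$.

Neither $d_k$ nor the sequence $\delta_k$ of Remark~1 satisfies a linear
recurrence with constant coefficients. Indeed, by Fatou's lemma, the
poles of a rational power series with integer coefficients are inverses
of algebraic integers.

The patterns are unchanged if the right side of~\eqref{A} is multiplied
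by a positive constant. Theorem~\ref{thmA} therefore holds for this whole
one-parameter family.

\subsection{A lattice map with transcendental growth: Sierpi\'nski}

Equation~\eqref{B} is of degree one in $u$ and in $u_{12}$, so the
evolution from one pair of diagonals to the next is birational. It has
the form~\eqref{eq} with
\[
f=\frac{x+2}{x+3},\qquad g=\frac{(1+x)^2}x,\qquad h=\frac1g,\qquad
S=\{-1,-2,-3\}.
\]
Condition (H1) is clear. Condition (H2) holds because $f$ takes the
values $1/2$, $0$, $\infty$ on $S$. Rule~\eqref{trop} reads
\begin{equation}\label{ruleB}
W(n,m)=|b|-|c| .
\end{equation}

On absolute values in $\{0,1\}$, this rule is addition modulo $2$. Let
$\beta(n,m)\in\{0,1\}$ be the parity of $\binom{n+m}n$, extended by zero
outside the quadrant. Its support is the Sierpi\'nski triangle. If $k$
has $s$ binary digits equal to $1$, then row $k$ of Pascal's triangle has
$2^s$ odd entries. Hence
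\[
\sum_p\beta(p)\,t^{|p|}=M(t),\qquad\text{where}\qquad
M(t)=\prod_{j\geq0}\big(1+2t^{2^j}\big).
\]

We use the following case of a theorem of Mahler~\cite{Mah} (see
also~\cite[Chapter 1]{Ni}). \emph{Let $F\in\mathbb Q[[t]]$ converge for
$|t|<1$, be transcendental over $\mathbb C(t)$, and satisfy
$F(t)=R(t)F(t^2)$ with $R\in\mathbb Z[t]$. If $\alpha$ is algebraic,
$0<|\alpha|<1$, and $R(\alpha^{2^j})\neq0$ for all $j\geq0$, then
$F(\alpha)$ is transcendental.}

\begin{theorem}\label{thmB}
The degrees of equation~\eqref{B} have the generating function
\begin{equation}\label{gfB}
\boxed{\;\Delta(t)=\frac{(1+t)\,M(t)}{2-(1+t^2)\,M(t)}\;}
\end{equation}
The entropy is $\log\mu$, where $1/\mu$ is the unique root of
$(1+t^2)M(t)=2$ in $(0,1)$. The number $\mu\simeq3.51$ is transcendental.
\end{theorem}

\begin{proof}
For $\sigma=0$ or $\infty$, the pattern starts from a single value $\pm1$
at the origin. By~\eqref{ruleB}, $|W^\sigma(p)|=\beta(p)$.

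For $\sigma=-2$ or $-3$, it starts from a single value $\pm1$ at the site
$e$. Hence $|W^\sigma(p)|=\beta(p-e)$.

For $\sigma=-1$ we have $W^\sigma(1,0)=2$, $W^\sigma(0,1)=-2$ and
$\nu_{-1}(f)=0$. Hence $|W^\sigma(p)|=2\beta(p)$ for $p\neq(0,0)$.

In these three cases $G_\sigma+Z_\sigma$ equals $M$, $t^2M$ and $2(M-1)$
respectively. Adding the two relations of Theorem~\ref{general} gives
\[
2\Delta=\big(2t^2M+2(M-1)\big)\Delta+2(1+t)M,
\]
which is~\eqref{gfB}.

The series $V=(1+t^2)M-1=2t+3t^2+\cdots$ converges for $|t|<1$ and
increases from $0$ to $\infty$ on $[0,1)$. It takes the value $1$ at a
unique point $t_0$ of this interval. By Remark~2 the entropy is $\log\mu$
with $\mu=1/t_0$.

The function $M$ satisfies $M(t)=(1+2t)M(t^2)$. It has infinitely many
zeros in the unit disc, so it is not an algebraic function. Also
$1+2t_0^{2^j}>0$ for all $j$. If $t_0$ were algebraic, Mahler's theorem
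would make $M(t_0)$ transcendental. But $M(t_0)=2/(1+t_0^2)$ would then
be algebraic, a contradiction.
\end{proof}

\section{Conclusion and perspectives}

The decomposition of the iterates into blocks observed in~\cite{V15}
holds for all equations satisfying (H1) and (H2), whether or not their
singularities are confined, and it determines their degrees exactly. It
does not force the growth rate to be an algebraic integer. On a lattice
one block can spread over a two-dimensional region, and its exponents
need not have a rational generating function. This already happens for
the multilinear equation~\eqref{A}.

Equation~\eqref{B} is quadratic in $u_1$ and $u_2$. We do not know
whether a multilinear equation on the square lattice can have a
transcendental growth rate. It would also be interesting to determine all
the entropies of multilinear equations, and to decide the conjecture for
second order differential-difference equations, the other
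infinite-dimensional setting of~\cite{V15}.

\end{document}
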